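# QUADRATIC OSCILLATIONS IN NONLINEAR SCHRÖDINGER EQUATIONS: A PROOF BY RANKING CUBES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Carles, Fermanian Kammerer and Gallagher showed that, for a semi-classical nonlinear Schrödinger equation, only quadratic oscillations in the data can make the nonlinearity visible at leading order. We give a short proof, valid in all dimensions. We rank the space-time cubes of side $\varepsilon$ by the size of the free solution on them. The ranking provides all the foci at once, and one algebraic identity estimates the remainder. No profile decomposition is quoted, and no iteration on remainders is performed. We also prove the accompanying linearizability criterion and superposition theorem, without large data scattering theory.

## 1. INTRODUCTION

Let $v^\varepsilon$ solve the free equation with a chirped Gaussian as datum,

$$
i\varepsilon\partial_t v^\varepsilon+\tfrac12\varepsilon^2\Delta v^\varepsilon=0,\qquad v^\varepsilon_{|t=0}=e^{-|x|^2/2}\,e^{-i|x|^2/(2\varepsilon)}.
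$$

Then $|v^\varepsilon|=\lambda^{-n/2}e^{-|x|^2/(2\lambda^2)}$, where $\lambda^2=(1-t)^2+\varepsilon^2t^2$. The wave reaches the amplitude $\varepsilon^{-n/2}$ only in a space-time region of diameter $O(\varepsilon)$ around $(1,0)$. This is the amplitude at which the right-hand side matters in the problem

$$
i\varepsilon\partial_t u^\varepsilon+\tfrac12\varepsilon^2\Delta u^\varepsilon=\varepsilon^{n\sigma}|u^\varepsilon|^{2\sigma}u^\varepsilon,\qquad u^\varepsilon_{|t=0}=u_0^\varepsilon,\qquad (t,x)\in\mathbb R_+\times\mathbb R^n. \tag{1.1}
$$

Carles ([Car00]) described how solutions of (1.1) cross such a focus.

In [CFG03], Carles, Fermanian Kammerer and Gallagher proved the converse: a leading order nonlinear effect forces quadratic oscillations in $u_0^\varepsilon$. Their proof, written for $n=3$, starts from Keraani's profile decomposition in $\dot H^1$ ([Ker01]). It then eliminates the scales, and the profiles which focus at time zero or earlier. Its nonlinear part, inspired by [Gér96], invokes the global space-time bounds of Ginibre and Velo ([GV85]) and Nakanishi ([Nak99]).

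The most economical substitute for [Ker01] that we know is the $H^1$ decomposition of Duyckaerts, Holmer and Roudenko ([DHR08, Lemma 2.1]), extended to all dimensions by Fang, Xie and Cazenave ([FXC11, Theorem 5.1]). There, an inverse inequality obtained by frequency truncation detects one profile. The profile is subtracted, and the procedure is repeated on each successive remainder. An induction shows that the cores are orthogonal, and a Pythagorean expansion shows that the remainders become small.

We replace these four steps by one statement about a single function. Like the Gaussian above, every free wave of bounded energy is small outside a few cubes (Lemma 4.1). This follows from a Strichartz estimate and the pigeonhole principle. The cores are then chosen for each fixed $\varepsilon$, they are orthogonal by definition, and the profiles are weak limits of the original sequence.

Several ideas are borrowed. Ranking and then grouping is how Jaffard ([Jaf99]) and Bahouri, Cohen and Koch ([BCK11]) treat wavelet coefficients in Sobolev embeddings; we rank cubes, and need no basis. The summation over cubes is that of Lions' vanishing lemma ([Lio84]). Bourgain ([Bou98]) localized free waves to finitely many tubes in the $L^2$-critical setting. Tao ([Tao07]) related localization near finitely many points of space to profile decompositions. The perturbation argument in Section 3 is a variant of those in [CW92] and [FXC11, Section 4].

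We turn to the statements, in the framework of [CFG03].

**Notation.** Set $p=2\sigma+2$ and

$$
\|f\|_{H^1_\varepsilon}^2=\|f\|_{L^2}^2+\|\varepsilon\nabla f\|_{L^2}^2,\qquad \|f\|_{L^p_\varepsilon}=\varepsilon^{n\sigma/p}\|f\|_{L^p}.
$$

Write $U_0^\varepsilon(t)=e^{i\varepsilon t\Delta/2}$, and from now on $v^\varepsilon(t)=U_0^\varepsilon(t)u_0^\varepsilon$. The constants in $\lesssim$ do not depend on $\varepsilon$.

**Assumptions.**

- (H1) $0<\varepsilon\le1$.
- (H2) $n\sigma>2$ and $(n-2)\sigma<2$.
- (H3) $M:=\sup_\varepsilon\|u_0^\varepsilon\|_{H^1_\varepsilon}<\infty$.
- (H4) $\|u_0^\varepsilon\|_{L^p_\varepsilon}\to0$ as $\varepsilon\to0$.

The first result reduces linearizability to a property of the free wave.

**Theorem 1.1** ([CFG03, Theorem 1.1]). *Fix $T>0$. One has $\sup_{[0,T]}\|u^\varepsilon(t)-v^\varepsilon(t)\|_{H^1_\varepsilon}\to0$ as $\varepsilon\to0$ if and only if*

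$$
\lim_{\varepsilon\to0}\ \sup_{0\le t\le T}\|v^\varepsilon(t)\|_{L^p_\varepsilon}=0. \tag{1.2}
$$

The main theorem describes the data for which this property fails.

**Theorem 1.2** ([CFG03, Theorem 1.2]). *Suppose that (1.2) fails for some $T>0$. Along a sequence $\varepsilon\to0$, there are points $(t_j^\varepsilon,x_j^\varepsilon)\in\mathbb R_+\times\mathbb R^n$, profiles $\varphi_j$ and decompositions $u_0^\varepsilon=\Psi_\ell^\varepsilon+r_\ell^\varepsilon$, indexed by $j,\ell\in\mathbb N$, with the following properties.*

*(i) For all $j$, $t_j^\varepsilon/\varepsilon\to+\infty$. For $j\ne k$, $(|t_j^\varepsilon-t_k^\varepsilon|+|x_j^\varepsilon-x_k^\varepsilon|)/\varepsilon\to\infty$.*

*(ii) For all $\ell$, $\limsup_{\varepsilon\to0}\|\Psi_\ell^\varepsilon\|_{H^1_\varepsilon}\le M$. Moreover $\sum_j\int(1+|x|^2)|\varphi_j|^2dx\le M^2$.*

*(iii) With $C,\theta>0$ depending only on $n$ and $\sigma$,*

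$$
\limsup_{\varepsilon\to0}\|U_0^\varepsilon(t)r_\ell^\varepsilon\|_{L^\infty(\mathbb R_+;L^p_\varepsilon)}\le CM(\ell+1)^{-\theta}.
$$

*(iv) For each $\ell$, in $L^2(\mathbb R^n)$ as $\varepsilon\to0$,*

$$
\Psi_\ell^\varepsilon(x)=\sum_{j=0}^\ell\frac1{(t_j^\varepsilon)^{n/2}}\,\varphi_j\Big(\frac{x-x_j^\varepsilon}{t_j^\varepsilon}\Big)e^{-i\frac{|x-x_j^\varepsilon|^2}{2\varepsilon t_j^\varepsilon}}+o(1).
$$

*(v) For at least one $j$, $\varphi_j\ne0$ and $\lim t_j^\varepsilon\in[0,T]$.*

*Remark.* In [CFG03], the left-hand side in (iii) is only asserted to vanish as $\ell\to\infty$. The rate costs nothing here.

Lastly, take data of the form

$$
u_0^\varepsilon=\sum_{j=1}^J f_j(x)e^{-i\frac{|x-x_j|^2}{2\varepsilon t_j}}+\tilde r_0^\varepsilon. \tag{1.3}
$$

Here $f_j\in\Sigma:=\{f\in H^1:\ |x|f\in L^2\}$, the points $(t_j,x_j)$ are distinct, $t_j>0$, and $\tilde r_0^\varepsilon$ is bounded in $H^1_\varepsilon$. Let $v_j^\varepsilon$ solve the nonlinear equation (1.1) with the $j$-th summand as datum, and set $\tilde r^\varepsilon(t)=U_0^\varepsilon(t)\tilde r_0^\varepsilon$.

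**Theorem 1.3** ([CFG03, Theorem 1.4]). *If $\sup_{[0,T]}\|\tilde r^\varepsilon(t)\|_{L^p_\varepsilon}\to0$, then*

$$
u^\varepsilon-\sum_{j=1}^Jv_j^\varepsilon-\tilde r^\varepsilon\longrightarrow0\quad\text{in }L^\infty(0,T;L^2).
$$

*Remark.* Our proof of Theorem 1.3 does not use the asymptotic description of $v_j^\varepsilon$ from [Car00]. We do not revisit the corollary on Wigner measures or the appendix on harmonic potentials of [CFG03].

Section 2 lists the textbook facts that we use. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5 respectively. Section 4 is independent of Sections 3 and 5.

## 2. SCALING AND CLASSICAL FACTS ON NLS

Define

$$
\delta=n\Big(\frac12-\frac1p\Big)=\frac{n\sigma}p,\qquad q=\frac2\delta,\qquad a=\frac{2\sigma}{1-\delta}.
$$

By (H2), we have $0<\delta<1$, $2<q<p$ and $q<a$.

We write $z=(s,y)$ for the rescaled variables, and put

$$
\psi^\varepsilon(s,y)=\varepsilon^{n/2}u^\varepsilon(\varepsilon s,\varepsilon y),\qquad V^\varepsilon(s,y)=\varepsilon^{n/2}v^\varepsilon(\varepsilon s,\varepsilon y).
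$$

The norms of $L^2$, $H^1_\varepsilon$ and $L^p_\varepsilon$ become those of $L^2$, $H^1$ and $L^p$. The interval $[0,T]$ becomes $I^\varepsilon=[0,T/\varepsilon]$. We have $V^\varepsilon(s)=U(s)\psi^\varepsilon(0)$ with $U(s)=e^{is\Delta/2}$, and $\psi^\varepsilon$ solves

$$
i\partial_s\psi+\tfrac12\Delta\psi=N(\psi),\qquad N(\psi)=|\psi|^{2\sigma}\psi. \tag{2.1}
$$

The following facts are in [Caz03, Chapters 1, 2, 4, 6 and 7], except for (2.5), which is in [LL01, Theorem 4.3].

*Gagliardo–Nirenberg and dispersive inequalities:*

$$
\|f\|_{L^p}\lesssim\|f\|_{L^2}^{1-\delta}\|\nabla f\|_{L^2}^\delta, \tag{2.2}
$$

$$
\|U(s)f\|_{L^p}\lesssim|s|^{-\delta}\|f\|_{L^{p'}}. \tag{2.3}
$$

*Strichartz inequalities.* If $i\partial_sw+\frac12\Delta w=F$ on an interval $I\ni0$, then, uniformly in $I$,

$$
\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^q(I;L^p)}\lesssim\|w(0)\|_{L^2}+\|F\|_{L^{q'}(I;L^{p'})}. \tag{2.4}
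$$

*Hardy–Littlewood–Sobolev inequality on the line.* For $1/\delta<r<\infty$,

$$
\big\||s|^{-\delta}*h\big\|_{L^r}\lesssim\|h\|_{L^{r^*}},\qquad \frac1{r^*}=\frac1r+1-\delta=\frac1r+\frac{2\sigma}a. \tag{2.5}
$$

Note that $q^*=q'$.

*The Cauchy problem.* Each datum in $H^1$ gives a unique solution of (2.1) in $C(\mathbb R;H^1)\cap L^q_{\rm loc}(\mathbb R;W^{1,p})$. It conserves $\|\psi\|_{L^2}$ and $\frac12\|\nabla\psi\|_{L^2}^2+\frac1{\sigma+1}\|\psi\|_{L^p}^p$. If it belongs to $\Sigma$ at one time, then it belongs to $C(\mathbb R;\Sigma)$ and obeys the pseudo-conformal law

$$
\frac d{ds}\Big(\frac12\|(y+is\nabla)\psi\|_{L^2}^2+\frac{s^2}{\sigma+1}\|\psi\|_{L^p}^p\Big)=-\frac{n\sigma-2}{\sigma+1}\,s\,\|\psi\|_{L^p}^p. \tag{2.6}
$$

**Notation.** For a set $\Omega\subset\mathbb R^{1+n}$, put

$$
[F]_\Omega=\sup_{s}\|(\mathbf 1_\Omega F)(s)\|_{L^p(\mathbb R^n)}.
$$

**Lemma 2.1.** *Let $\gamma=(1-\delta)/2$.*

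*(1) If $V=U(\cdot)f$ and $q\le r\le\infty$, then*

$$
\|V\|_{L^r(\mathbb R;L^p)}\lesssim\|f\|_{H^1},\qquad \|V(s)-V(s')\|_{L^p}\lesssim|s-s'|^\gamma\|f\|_{H^1}.
$$

*(2) If $f^\varepsilon\rightharpoonup0$ in $H^1$, then $[U(\cdot)f^\varepsilon]_B\to0$ for every ball $B$.*

*Proof.* The first bound holds for $r=q$ by (2.4) and for $r=\infty$ by (2.2), hence for all $r$ in between. For the second, apply (2.2) together with $|e^{i\tau|\xi|^2/2}-1|\le|\tau|^{1/2}|\xi|$.

In (2), Rellich's theorem gives convergence in $L^p_{\rm loc}$ at each time. The equicontinuity in (1) makes it locally uniform in time. □

## 3. THE CRITERION FOR LINEARIZABILITY

One perturbation statement serves both Theorem 1.1 and Theorem 1.3. In this section, time norms are taken over $I^\varepsilon$ unless indicated otherwise.

**Proposition 3.1.** *Let $A^\varepsilon\in C(I^\varepsilon;H^1)$ and $E^\varepsilon\in C(I^\varepsilon;L^{p'})$ satisfy*

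$$
i\partial_sA^\varepsilon+\tfrac12\Delta A^\varepsilon=N(A^\varepsilon)-E^\varepsilon,\qquad A^\varepsilon(0)=\psi^\varepsilon(0).
$$

*Suppose that $\|E^\varepsilon\|_{L^\infty L^{p'}}\to0$, and that*

$$
\|A^\varepsilon(s)\|_{L^p}\le g^\varepsilon(s),\qquad \|E^\varepsilon(s)\|_{L^{p'}}\le g^\varepsilon(s)^{2\sigma+1}
$$

*for a family $g^\varepsilon$ bounded in $L^q\cap L^\infty$. Then $\psi^\varepsilon-A^\varepsilon\to0$ in $L^aL^p\cap L^\infty L^2$.*

*Proof.* We drop the superscripts, and set

$$
h(s)=\|\psi(s)-A(s)\|_{L^p},\qquad e(s)=\|E(s)\|_{L^{p'}},\qquad G=g+h.
$$

The function $e^{q/(2\sigma+1)}$ has bounded integral, and $e\to0$ uniformly. Since $q<p$, we have $q/(2\sigma+1)<q^*<a^*$. Hence $e\to0$ in $L^{q^*}$ and in $L^{a^*}$.

By Hölder's inequality, $\|N(\psi)-N(A)\|_{L^{p'}}\lesssim G^{2\sigma}h$. Duhamel's formula and (2.3) give

$$
h(s)\lesssim\int_0^s(s-\tau)^{-\delta}(G^{2\sigma}h+e)(\tau)\,d\tau.
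$$

By (2.5), for $r\in\{q,a\}$ and $s\in I^\varepsilon$,

$$
\|h\|_{L^r(0,s)}\le C_0\|G^{2\sigma}h\|_{L^{r^*}(0,s)}+C_0\|e\|_{L^{r^*}}. \tag{3.1}
$$

Suppose that $\|h\|_{L^a(0,S)}\le1$ for some $S\in I^\varepsilon$. Then $\|G\|_{L^a(0,S)}\le K$, with $K$ independent of $\varepsilon$ and $S$. Choose $0=s_0<\dots<s_m=S$, with $m$ bounded in terms of $K$, such that $C_0\|G\|_{L^a(s_{i-1},s_i)}^{2\sigma}\le\frac12$. By (3.1) and Hölder's inequality, the finite numbers $H_i=\|h\|_{L^r(0,s_i)}$ satisfy

$$
H_i\le C_0K^{2\sigma}H_{i-1}+\tfrac12H_i+C_0\|e\|_{L^{r^*}},\qquad H_0=0.
$$

It follows that

$$
\|h\|_{L^r(0,S)}\le C(K)\|e\|_{L^{r^*}}. \tag{3.2}
$$

For small $\varepsilon$, the case $r=a$ improves our supposition to $\|h\|_{L^a(0,S)}\le\frac12$. By continuity in $S$, (3.2) holds with $S=T/\varepsilon$. Thus $h\to0$ in $L^a\cap L^q$. Finally, (2.4) yields

$$
\|\psi-A\|_{L^\infty L^2}\lesssim K^{2\sigma}\|h\|_{L^q}+\|e\|_{L^{q'}}\longrightarrow0.\qquad\square
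$$

*Proof of Theorem 1.1.* Suppose that $\psi^\varepsilon-V^\varepsilon\to0$ in $L^\infty H^1$. Conservation of energy for the two equations gives

$$
\|\psi^\varepsilon(s)\|_{L^p}^p=\|\psi^\varepsilon(0)\|_{L^p}^p+\frac{\sigma+1}2\Big(\|\nabla V^\varepsilon(s)\|_{L^2}^2-\|\nabla\psi^\varepsilon(s)\|_{L^2}^2\Big).
$$

By (H3) and (H4), this tends to zero uniformly on $I^\varepsilon$. Then (2.2), applied to $\psi^\varepsilon-V^\varepsilon$, gives (1.2).

Conversely, assume (1.2). Lemma 2.1 and interpolation show that $V^\varepsilon\to0$ in $L^aL^p$. Apply Proposition 3.1 with $A^\varepsilon=V^\varepsilon$, $E^\varepsilon=N(V^\varepsilon)$ and $g^\varepsilon=\|V^\varepsilon\|_{L^p}$. We obtain $\alpha^\varepsilon:=\|\psi^\varepsilon\|_{L^aL^p}^{2\sigma}\to0$.

The norm $Y^\varepsilon=\|\psi^\varepsilon\|_{L^qW^{1,p}}$ is finite, and Hölder's inequality gives $\|N(\psi^\varepsilon)\|_{L^{q'}W^{1,p'}}\lesssim\alpha^\varepsilon Y^\varepsilon$. From (2.4),

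$$
Y^\varepsilon\lesssim M+\alpha^\varepsilon Y^\varepsilon,\qquad \|\psi^\varepsilon-V^\varepsilon\|_{L^\infty H^1}\lesssim\alpha^\varepsilon Y^\varepsilon.
$$

The first inequality bounds $Y^\varepsilon$ for small $\varepsilon$, and the second concludes the proof. □

## 4. WHERE DOES A FREE WAVE FOCUS?

For $z\in\mathbb Z^{1+n}$, let $Q(z)=z+[0,1)^{1+n}$. The next lemma involves no sequence of functions and no limit.

**Lemma 4.1.** *There are $C,\theta>0$, depending only on $n$ and $\sigma$, with the following property. For every $f\in H^1$, there are points $z_0,z_1,\dots\in\mathbb Z^{1+n}$ such that $V=U(\cdot)f$ satisfies*

$$
[V]_{(Q(z_0)\cup\dots\cup Q(z_\ell))^c}\le C(\ell+1)^{-\theta}\|f\|_{H^1}\qquad\text{for all }\ell\in\mathbb N.
$$

*Proof.* Normalize $\|f\|_{H^1}=1$. Since $q<p$, Lemma 2.1 gives $\int_{\mathbb R^{1+n}}|V|^p\lesssim1$. Let $Q(z_0),Q(z_1),\dots$ be the cubes carrying the largest, second largest, … share of this integral, with ties broken arbitrarily.

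Put $\tau=(\ell+1)^{-1/2}$, and let $I\times K$ be a cube other than the first $\ell+1$. Then $\int_{I\times K}|V|^p\lesssim\tau^2$. Any $s\in I$ lies in a subinterval of $I$ of length $\tau$, and this subinterval contains a time $s'$ with $\|V(s')\|_{L^p(K)}^p\lesssim\tau$. By Lemma 2.1,

$$
\|V(s)\|_{L^p(K)}\lesssim\tau^{1/p}+\tau^\gamma\lesssim\tau^\beta,\qquad\beta=\min(1/p,\gamma).
$$

Now fix $s$, and sum over all such cubes which meet time $s$. The Sobolev inequality on a unit cube gives

$$
\sum_K\|V(s)\|_{L^p(K)}^p\lesssim\tau^{\beta(p-2)}\sum_K\|V(s)\|_{H^1(K)}^2\le\tau^{\beta(p-2)}.
$$

This is the claim, with $\theta=\beta(p-2)/(2p)$. □

In particular, every free wave $W$ with datum in $H^1$ satisfies

$$
[W]_{\{|z|\ge\rho\}}\longrightarrow0\quad\text{as }\rho\to\infty. \tag{4.1}
$$

*Proof of Theorem 1.2.* Since (1.2) fails, we may work along a sequence $\varepsilon\to0$ for which

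$$
[V^\varepsilon]_{I^\varepsilon\times\mathbb R^n}\ge c>0. \tag{4.2}
$$

**Cores and profiles.** Let $z_j^\varepsilon=(s_j^\varepsilon,y_j^\varepsilon)$ be the points that Lemma 4.1 associates with $V^\varepsilon$. We only need the estimate of that lemma on the half-space $\mathbb H=\mathbb R_+\times\mathbb R^n$. A cube with $s_j^\varepsilon<0$ does not meet $\mathbb H$, so we replace the corresponding point by the origin. Thus $s_j^\varepsilon\ge0$. Put $(t_j^\varepsilon,x_j^\varepsilon)=\varepsilon z_j^\varepsilon$.

After one diagonal extraction, the following hold for all $i$ and $j$:

- each of the lattice sequences $s_j^\varepsilon$ and $z_i^\varepsilon-z_j^\varepsilon$ is eventually constant or tends to infinity;
- $t_j^\varepsilon$ has a limit in $[0,+\infty]$;
- $V^\varepsilon(s_j^\varepsilon,\cdot+y_j^\varepsilon)$ has a weak limit $\phi_j$ in $H^1$.

Call $i$ and $j$ equivalent if $z_i^\varepsilon-z_j^\varepsilon$ is bounded. Let $\mathcal J$ consist of the smallest index of each class. By definition, $|z_i^\varepsilon-z_j^\varepsilon|\to\infty$ for distinct $i,j\in\mathcal J$. Set

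$$
W_j=U(\cdot)\phi_j,\qquad W_j^\varepsilon(z)=W_j(z-z_j^\varepsilon),\qquad F_\ell^\varepsilon=\sum_jW_j^\varepsilon.
$$

Here and below, sums and unions run over $j\in\mathcal J$ with $j\le\ell$.

**The remainder.** Fix $\ell$, and let $B_j$ be the ball of center $z_j^\varepsilon$ and radius $\rho$. If $\rho$ is large and then $\varepsilon$ is small, these balls are disjoint and cover $Q(z_0^\varepsilon),\dots,Q(z_\ell^\varepsilon)$. Disjointness gives the identity

$$
V^\varepsilon-F_\ell^\varepsilon=\mathbf 1_{(\bigcup B_j)^c}V^\varepsilon+\sum_j\mathbf 1_{B_j}(V^\varepsilon-W_j^\varepsilon)-\sum_j\mathbf 1_{B_j^c}W_j^\varepsilon .
$$

Take $[\,\cdot\,]_{\mathbb H}$ of each part. The first is at most $CM(\ell+1)^{-\theta}$, by Lemma 4.1. The second tends to zero with $\varepsilon$, by Lemma 2.1(2) and the definition of $\phi_j$. The third is at most $\sum_j[W_j]_{\{|z|\ge\rho\}}$. Letting $\varepsilon\to0$, and then $\rho\to\infty$ with (4.1), we obtain

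$$
\limsup_{\varepsilon\to0}\,[V^\varepsilon-F_\ell^\varepsilon]_{\mathbb H}\le CM(\ell+1)^{-\theta}. \tag{4.3}
$$

**Size of the profiles.** Let $i\ne j$ belong to $\mathcal J$. The functions $W_i^\varepsilon(s_j^\varepsilon,\cdot+y_j^\varepsilon)$ are bounded in $H^1$, and tend to zero in $L^p_{\rm loc}$ by (4.1). They therefore tend weakly to zero in $H^1$. Since translations and $U(s)$ are unitary on $H^1$,

$$
\langle W_i^\varepsilon(0),W_j^\varepsilon(0)\rangle_{H^1}\to0,\qquad \langle V^\varepsilon(0),W_j^\varepsilon(0)\rangle_{H^1}\to\|\phi_j\|_{H^1}^2.
$$

So $\|F_\ell^\varepsilon(0)\|_{H^1}^2$ and $\langle V^\varepsilon(0),F_\ell^\varepsilon(0)\rangle_{H^1}$ have the same limit. The Cauchy–Schwarz inequality then yields

$$
\lim_{\varepsilon\to0}\|F_\ell^\varepsilon(0)\|_{H^1}^2=\sum_j\|\phi_j\|_{H^1}^2\le M^2. \tag{4.4}
$$

**Focusing times.** By (H3) and (H4), $V^\varepsilon(0,\cdot+y_j^\varepsilon)\rightharpoonup0$ in $H^1$. If $s_j^\varepsilon$ is eventually equal to a constant $s$, applying $U(s)$ shows that $\phi_j=0$. Hence $s_j^\varepsilon\to+\infty$ whenever $\phi_j\ne0$.

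Suppose that $\lim t_j^\varepsilon>T$ for every $j\in\mathcal J$ with $\phi_j\neq0$. For these $j$, the distance from $z_j^\varepsilon$ to $I^\varepsilon\times\mathbb R^n$ tends to infinity. By (4.1), $[F_\ell^\varepsilon]_{I^\varepsilon\times\mathbb R^n}\to0$ for each $\ell$. For large $\ell$, (4.3) then contradicts (4.2). So some nonzero profile has $\lim t_j^\varepsilon\le T$.

**The quadratic phase.** Let $\mathcal G$ be the unitary Fourier transform

$$
\mathcal G\phi(\xi)=(-2\pi i)^{-n/2}\int e^{i\xi\cdot\eta}\phi(\eta)\,d\eta,
$$

and put $\varphi_j=\mathcal G\phi_j$. Then $\int(1+|x|^2)|\varphi_j|^2dx=\|\phi_j\|_{H^1}^2$. Expanding the square in the Schrödinger kernel gives the classical factorization

$$
U(-s)\phi_j(y)=s^{-n/2}e^{-i|y|^2/(2s)}\,\mathcal G\big(e^{-i|\cdot|^2/(2s)}\phi_j\big)(y/s),\qquad s>0.
$$

As $s\to\infty$, $e^{-i|\cdot|^2/(2s)}\phi_j\to\phi_j$ in $L^2$. Take $s=t_j^\varepsilon/\varepsilon$ and $y=(x-x_j^\varepsilon)/\varepsilon$. For each nonzero profile we find, in $L^2$,

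$$
\varepsilon^{-n/2}W_j^\varepsilon\Big(0,\frac x\varepsilon\Big)=\frac1{(t_j^\varepsilon)^{n/2}}\,\varphi_j\Big(\frac{x-x_j^\varepsilon}{t_j^\varepsilon}\Big)e^{-i\frac{|x-x_j^\varepsilon|^2}{2\varepsilon t_j^\varepsilon}}+o(1). \tag{4.5}
$$

It remains to relabel. Keep the indices $j\in\mathcal J$ with $\phi_j\ne0$, and renumber them $0,1,\dots$ in increasing order. This can only lower an index, so (4.3) remains true. If the list stops at $K$, continue it for $j>K$ with zero profiles, $x_j^\varepsilon=0$ and $t_j^\varepsilon=j+\max_{i\le K}t_i^\varepsilon$.

Define $\Psi_\ell^\varepsilon(x)=\varepsilon^{-n/2}F_\ell^\varepsilon(0,x/\varepsilon)$. Properties (i) and (v) have been established. Properties (ii), (iii) and (iv) are (4.4), (4.3) and (4.5). □

*Remark.* Assumption (H4) was used only to discard the indices for which $s_j^\varepsilon$ is eventually a constant $s$. Without it, each such index contributes $\varepsilon^{-n/2}\Phi_j((x-x_j^\varepsilon)/\varepsilon)$, with $\Phi_j=U(-s)\phi_j$. These are the additional terms in [CFG03, Theorem 4.1].

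## 5. SUPERPOSITION OF QUADRATIC OSCILLATIONS

Let $\psi_j^\varepsilon$ and $R^\varepsilon$ be the rescaled versions of $v_j^\varepsilon$ and $\tilde r^\varepsilon$. In this section, $z_j^\varepsilon=(t_j,x_j)/\varepsilon$. We need a nonlinear counterpart of (4.1). As in [Car00], it comes from the pseudo-conformal law.

**Lemma 5.1.** *The family $\psi_j^\varepsilon$ is bounded in $L^q(\mathbb R_+;L^p)\cap L^\infty(\mathbb R_+;L^p)$, and*

$$
\sup_\varepsilon\,[\psi_j^\varepsilon]_{\mathbb H\cap\{|z-z_j^\varepsilon|\ge\rho\}}\longrightarrow0\quad\text{as }\rho\to\infty.
$$

*Proof.* The function $\chi(z)=\psi_j^\varepsilon(z+z_j^\varepsilon)$ solves (2.1). At the time $s_0=-t_j/\varepsilon$, it equals

$$
\varepsilon^{n/2}f_j(x_j+\varepsilon y)\,e^{i|y|^2/(2s_0)}.
$$

This datum is bounded in $H^1$, so $\chi$ is bounded in $L^\infty H^1$.

Let $P(s)$ be the quantity differentiated in (2.6), with $\chi$ in place of $\psi$. We use the identity

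$$
y+is\nabla=is\,e^{i|y|^2/(2s)}\,\nabla\,e^{-i|y|^2/(2s)}.
$$

First, it shows that

$$
P(s_0)=\frac{t_j^2}2\|\nabla f_j\|_{L^2}^2+\frac{t_j^2\varepsilon^{n\sigma-2}}{\sigma+1}\|f_j\|_{L^p}^p\le P_0,
$$

with $P_0$ independent of $\varepsilon$. Second, with (2.2), it gives

$$
\|\chi(s)\|_{L^p}^p\lesssim\min\big(1,\ |s|^{-n\sigma}P(s)^{n\sigma/2}\big). \tag{5.1}
$$

For $s<0$, (2.6) now implies $P'\le C_1\min(|s|,|s|^{1-n\sigma}P^{n\sigma/2})$. Since $n\sigma>2$, we can fix $\Lambda>0$ with

$$
C_1(P_0+1)^{n\sigma/2}\int_\Lambda^\infty\tau^{1-n\sigma}d\tau<1.
$$

By continuity, $P\le P_0+1$ for $s_0\le s\le-\Lambda$. Then $P$ gains at most $C_1\Lambda^2$ up to $s=0$, and it is nonincreasing afterwards. So $P$ is bounded for $s\ge s_0$, uniformly in $\varepsilon$. With (5.1) and the $H^1$ bound, this gives

$$
\|\chi(s)\|_{L^p}\lesssim(1+|s|)^{-\delta},\qquad\||y|\chi(s)\|_{L^2}\lesssim1+|s|\qquad(s\ge s_0).
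$$

As $\delta q=2$, the first assertion follows.

Let $\rho\ge4$. If $|s|\ge\sqrt\rho$, then $\|\chi(s)\|_{L^p}\lesssim\rho^{-\delta/2}$. If $|s|<\sqrt\rho$, then $|z|\ge\rho$ forces $|y|\ge\rho/2$, and $\|\chi(s)\|_{L^2(|y|\ge\rho/2)}\lesssim\rho^{-1/2}$. By (H2), $H^1\subset L^{p_1}$ for some $p_1>p$. Interpolation between $L^2$ and $L^{p_1}$ proves the second assertion. □

*Proof of Theorem 1.3.* We apply Proposition 3.1 to

$$
A^\varepsilon=R^\varepsilon+\sum_j\psi_j^\varepsilon,\qquad E^\varepsilon=N(A^\varepsilon)-\sum_jN(\psi_j^\varepsilon).
$$

Set $D=|R^\varepsilon|+\sum_j|\psi_j^\varepsilon|$. Then $|A^\varepsilon|\le D$ and $|E^\varepsilon|\lesssim D^{2\sigma+1}$. By Lemmas 2.1 and 5.1, a constant multiple of $\|D(s)\|_{L^p}$ can serve as $g^\varepsilon$.

It remains to check that $E^\varepsilon\to0$ in $L^\infty(I^\varepsilon;L^{p'})$. For fixed $\rho$ and small $\varepsilon$, the balls $B_j$ of center $z_j^\varepsilon$ and radius $\rho$ are disjoint. We claim that

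$$
|E^\varepsilon|\lesssim D^{2\sigma}d,\qquad d=|R^\varepsilon|+\sum_j\mathbf 1_{B_j^c}|\psi_j^\varepsilon|.
$$

Outside the balls, $d=D$. On $B_j$, we have $|A^\varepsilon-\psi_j^\varepsilon|\le d$, so that $|N(A^\varepsilon)-N(\psi_j^\varepsilon)|\lesssim D^{2\sigma}d$. There we also have $|N(\psi_i^\varepsilon)|\le D^{2\sigma}d$ for $i\ne j$. This proves the claim.

By Hölder's inequality and the hypothesis on $\tilde r^\varepsilon$,

$$
\limsup_{\varepsilon\to0}\|E^\varepsilon\|_{L^\infty(I^\varepsilon;L^{p'})}\lesssim\sum_j\sup_\varepsilon\,[\psi_j^\varepsilon]_{\mathbb H\cap B_j^c},
$$

with a constant independent of $\rho$. By Lemma 5.1, the right-hand side vanishes as $\rho\to\infty$. Proposition 3.1 therefore gives $\psi^\varepsilon-A^\varepsilon\to0$ in $L^\infty(I^\varepsilon;L^2)$, which is the theorem. □
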